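\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}{Hypothesis}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Rpos}{\R_{\geq 0}}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\Max}{\mathsf{Max}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\fwt}{\mathsf{fwt}}
\newcommand{\tgt}{\ell_{\mathsf t}}
\newcommand{\mv}[1]{\langle #1\rangle}

\title{Almost-optimal controller synthesis for timed systems\\ without divergence}
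\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a weighted timed game, a controller must drive a timed automaton to a target
at minimal cost against a hostile environment. The value problem is undecidable,
and the known ways of approaching the value restrict the number of clocks, the
duration of plays, or the weights of cycles. We show that none of these
restrictions is needed to approach it from above. In every game with
non-negative weights, and more generally whenever cumulative weights are bounded
from below, value iteration converges uniformly to the value, and positional
controllers that read the clocks with finite precision are
$\varepsilon$-optimal. This yields a complete synthesis procedure for strict
budgets: it returns a finite controller of cost less than $c$ whenever some
strategy has cost less than $c$. The results also hold in the concurrent
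setting. Value functions need not be Lipschitz-continuous, and the proof relies
instead on a multiplicative comparison of values inside a region. For arbitrary
weights, we identify the limit of value iteration as the value of a closed
version of the game. This limit can differ from the value, already with two
clocks and non-positive weights. We give no bound on the speed of convergence.
\end{abstract}

\section{Introduction}

A real-time controller has to meet deadlines, and it should also spend little
energy or money in doing so. Timed automata~\cite{AD94} express the first
requirement with real-valued clocks. \emph{Weighted timed games}
(WTGs)~\cite{ABM04,BCFL04} add the second one, along with an opponent. Edges have
weights, locations have rates, and a controller $\Min$ tries to reach a target
with a small cumulative weight whatever the environment $\Max$ does. The infimum
of the costs that $\Min$ can guarantee is the \emph{value} of the game. The aim of
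optimal synthesis is to build a controller whose cost is close to the value.

Comparing the value with a threshold is undecidable, even with non-negative
weights and two clocks~\cite{BJM15,GOVW25}. With weights of both signs, the value
cannot even be approximated~\cite{GO24}. With an arbitrary number of clocks,
positive results have therefore relied on bounding the duration of
plays~\cite{VO26}, or on a gap in the weights of cycles. In a \emph{divergent}
game, no play along a cycle of the region graph has a weight in $(-1,1)$. An
\emph{almost-divergent} game also tolerates certain cycles of weight exactly $0$.
Extending~\cite{BCFL04,BJM15}, Busatto-Gaston, Monmege and Reynier~\cite{BMR23}
compute the value of the former and approximate the value of the latter. They
also prove that \emph{value iteration}, which solves the game for a growing
number of steps, converges on almost-divergent games without values $-\infty$.
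They leave the general case open.

The gap condition is restrictive, since a loop that pays for a waiting time
typically violates it. Without it, two basic questions arise. Does value
iteration tend to the value? And can the value be approached by a controller that
one could implement? A strategy reads real numbers exactly. It may react to a
tiny delay $\delta$ of its opponent by playing $1/\delta$ more rounds, which no
finite device can do. If such strategies were strictly better than all finite
controllers, the value would be the wrong benchmark for synthesis.

We answer both questions positively for \emph{all} games with non-negative
weights. Negative weights are allowed too, provided that the cumulative weight of
plays is bounded from below; we call such games \emph{lower-bounded}. We prove
that value iteration converges uniformly on them. We deduce that a table indexed
by sufficiently fine regions is an $\varepsilon$-optimal controller, from all
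configurations at once. Trying finer and finer tables is thus a complete method
for meeting a strict budget. For arbitrary weights, we determine what value
iteration and finite controllers achieve. This leads to a second class on which
they reach the value, defined by treating the two players differently, a
direction suggested in~\cite{BMR23}. Table~\ref{tab:results} summarises these
results.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
Class of games & Value iteration & Finite controllers\\
\hline
non-negative weights, & tends to the value, & $\varepsilon$-optimal and positional,\\
or lower-bounded & uniformly (Thm.~\ref{thm:main}) & (Thm.~\ref{thm:main})\\
\hline
guards strict for $\Min$, & tends to the value & approach the value\\
non-strict for $\Max$ & (Thm.~\ref{thm:general}) & (Thm.~\ref{thm:general})\\
\hline
all WTGs & tends to the value of the & approach the value of the\\
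 & closure (Thm.~\ref{thm:general}) & closure (Thm.~\ref{thm:general})\\
\hline
non-positive weights, & may miss the value & may miss the value\\
two clocks & (Ex.~\ref{ex:negative}) & (Ex.~\ref{ex:negative})\\
\hline
\end{tabular}
\caption{Approaching the value without a gap condition on cycles}
\label{tab:results}
\end{table}

The approximation schema of~\cite{BMR23} controls errors through Lipschitz
constants. This cannot work here, because the value may behave like a square root
near the border of a region (Example~\ref{ex:sqrt}). We use a multiplicative
estimate instead. If every barycentric coordinate of a valuation grows by a
factor at most $K$, then the suitably normalised value grows by a factor at most
$K$, whatever the horizon. This estimate is strong enough to force uniform
convergence, by compactness.

The compactness argument has a price: \textbf{we do not compute, from
$\varepsilon$, a horizon or a precision that suffices}. Our controllers come with
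guaranteed costs that tend to the optimum, but the procedure does not certify
that it is already within $\varepsilon$ of it. In particular, this article does
not solve the approximation problem in its two-sided form.

Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:results} states
the results. Section~\ref{sec:compare} proves the multiplicative estimate, from
which Section~\ref{sec:convergence} derives the convergence of value iteration.
Controllers are built in Section~\ref{sec:synthesis}.
Section~\ref{sec:arbitrary} deals with arbitrary weights, and
Section~\ref{sec:extensions} with unbounded clocks and concurrent games.

\section{Preliminaries}\label{sec:prelim}

\subsection{Regions}

Let $\X$ be a set of $n\geq1$ clocks. A \emph{valuation} is a map
$\nu\colon\X\to\Rpos$. We write $\nu+d$ for the valuation reached after a delay
$d$, and $\nu[Y:=0]$ for the one obtained by resetting the clocks of $Y$. We use
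an extra symbol $0$, with $\nu(0)=0$. An \emph{elementary form} is a function
\[
\nu\mapsto\nu(x)-\nu(y)+c,\qquad x,y\in\X\cup\{0\},\quad c\in\Z .
\]
Two valuations are in the same \emph{region} if each elementary form has the same
sign (negative, zero or positive) on both. For bounded clocks, these are the
regions of~\cite{AD94}.

We use the following standard description (see~\cite{BBL08,BMR23}). The closure
$\overline r$ of a region $r$ is a simplex, and $r$ is its relative interior. The
vertices of $\overline r$, called \emph{corners}, are its integer points. There
are at most $n+1$ of them. The barycentric coordinates of $\nu\in r$ are the
lengths of the intervals into which the fractional parts of the clocks cut
$[0,1]$. They are thus given on $r$ by elementary forms.

For $N\geq1$, a \emph{$1/N$-region} is the image of a region by the scaling
$\nu\mapsto\nu/N$. It is included in a region, and its diameter for the norm
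$\|\cdot\|_\infty$ is at most $1/N$.

\subsection{Weighted timed games}

A WTG $\G$ has a finite set of locations, each owned by $\Min$ or by $\Max$, some
of which are \emph{targets}. It has finitely many edges
$e=\ell\xrightarrow{g,Y}\ell'$. Here $Y\subseteq\X$, and the guard $g$ is a
conjunction of constraints $x\bowtie c$ with $c\in\N$ and
${\bowtie}\in\{<,\leq,\geq,>\}$. A function $\wt$ gives an integer to each
location and each edge.

A \emph{configuration} is a pair $(\ell,\nu)$, and a \emph{region state} is a
pair $(\ell,r)$, seen as a set of configurations. Whenever $d\geq0$ and $\nu+d$
satisfies $g$, there is a \emph{transition}
\[
(\ell,\nu)\xrightarrow{d,e}\bigl(\ell',(\nu+d)[Y:=0]\bigr)
\qquad\text{of weight}\qquad d\cdot\wt(\ell)+\wt(e).
\]
Each target configuration $s$ has a \emph{final weight} $\fwt(s)\in\R$. We make
the usual assumptions. The bound on clocks is discussed in
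Section~\ref{sec:extensions}.

\begin{hyp}\label{hyp:bounded}
There is an integer $M$ such that every guard implies $x\leq M$ for all clocks
$x$. The game is played on a finite union $S$ of region states that is closed
under transitions, for instance the reachable ones. A configuration of $S$ has an
outgoing transition if and only if it is not a target.
\end{hyp}

\begin{hyp}\label{hyp:final}
On each target region state, $\fwt$ is continuous and piecewise affine, with
finitely many rational pieces. We fix $\Lambda$ such that it is
$\Lambda$-Lipschitz-continuous on each of them, for $\|\cdot\|_\infty$.
\end{hyp}

A \emph{play} is a maximal path of transitions. If it is infinite, its weight is
$+\infty$. Otherwise its weight is the sum of the weights of its transitions, plus
the final weight of its last configuration. A \emph{strategy} of $\Min$ picks a
transition after each finite path that ends in a non-target location of $\Min$.
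Its \emph{cost} from $s$ is the supremum of the weights of the plays from $s$ that
follow it. The \emph{value} $\Val(s)$ is the infimum of these costs. These
notions, and those of the next subsection, apply to any two-player transition
system with bounded weights. We will also use them for finite games.

\subsection{Value iteration}

For a function $U$ from configurations to $\R\cup\{\pm\infty\}$, let
$\F(U)(s)=\fwt(s)$ if $s$ is a target. Otherwise, let
\[
\F(U)(s)=
\begin{cases}
\inf\,[\,w+U(s')\,]&\text{if $s$ belongs to }\Min,\\
\sup\,[\,w+U(s')\,]&\text{if $s$ belongs to }\Max,
\end{cases}
\]
over all transitions from $s$, of weight $w$ and leading to $s'$. The operator
$\F$ is monotone, and $\F(U+\varepsilon)\leq\F(U)+\varepsilon$ for
$\varepsilon\geq0$. Let $V^0$ be equal to $\fwt$ on targets and to $+\infty$
elsewhere, and let $V^{k+1}=\F(V^k)$. This sequence is non-increasing. We denote
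its pointwise limit by $V^\omega$.

By backward induction, $V^k(s)$ is the infimum of the costs of the strategies
under which all plays from $s$ end within $k$ steps~\cite{ABM04,BMR23}. Hence
$\Val\leq V^\omega$. The converse inequality reduces to a local property.

\begin{lem}\label{lem:sub}
If $U\leq\F(U)$, then $U\leq\Val$. In particular, if $V^\omega\leq\F(V^\omega)$,
then $V^\omega=\Val$.
\end{lem}
\begin{proof}
Fix a strategy of $\Min$, a configuration $s$ and a real number $a<U(s)$. We build
a play that follows the strategy. We maintain $u+U(s')>a$, where $s'$ is the
current configuration and $u$ is the weight accumulated so far. By assumption,
$u+\F(U)(s')>a$ as well. If $s'$ is a target, the play has weight greater than
$a$. If $s'$ belongs to $\Min$, every transition maintains the invariant. If $s'$
belongs to $\Max$, some transition does. An infinite play has weight $+\infty$, so
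the cost of the strategy is greater than $a$ in all cases.
\end{proof}

The inequality $V^\omega\leq\F(V^\omega)$ always holds at targets. It also holds
at configurations of $\Min$, since two infima commute. The difficulty is to
exchange the limit in $k$ with the supremum over the delays of $\Max$.

\subsection{Related work}

Value iteration for WTGs was introduced in~\cite{ABM04,BCFL04}, and it terminates
under the strictly non-Zeno cost assumption of~\cite{BCFL04}. The closest result
to ours is its convergence on almost-divergent games~\cite{BMR23}, which comes with
a computable horizon. With one clock, the value is computable~\cite{BLMR06,MPR22},
and positional $\varepsilon$-optimal strategies exist when weights are
non-negative~\cite{BLMR06}. It is also computable for almost-divergent games with
two clocks~\cite{GOVW25}, and approximable for time-bounded games~\cite{VO26}. We
are not aware of an earlier proof, for unrestricted games with non-negative
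weights, that value iteration converges to the value or that the value is
computable from above.

Several of our tools are borrowed. Timed automata are invariant under increasing
bijections of time that commute with integer translations; see for
instance~\cite{BL12}. We keep track of the slopes of such bijections. The corner
graph comes from~\cite{BBL08}, and reweighting by potentials is
classical~\cite{Joh77}. Lemma~\ref{lem:dini} combines Dini's theorem with the
argument by which monotone homogeneous maps extend continuously to the boundary of
a polyhedral cone~\cite{BNS03}. Closing the regions of a game is a technique
used in~\cite{MPR22,Via26}.

\section{Lower-bounded WTGs and digital controllers}\label{sec:results}

\begin{defi}
A WTG is \emph{lower-bounded} if there is $B\in\R$ such that the weights of the
transitions of every finite path add up to at least $-B$.
\end{defi}

This class contains all games with non-negative weights. It also contains the
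almost-divergent games without negative cycles, and the time-bounded games with
arbitrary rates and non-negative weights on edges. Cycles of arbitrarily small
weight are allowed. Membership is decidable in polynomial space
(Remark~\ref{rem:member}).

We now say what we mean by an implementable controller. The \emph{abstraction} at
granularity $1/N$ of a transition $(\ell,\nu)\xrightarrow{d,e}(\ell',\nu')$
consists of the edge $e$ and the $1/N$-regions of $\nu$, $\nu+d$ and $\nu'$.

\begin{defi}
A \emph{digital controller} of granularity $1/N$ has a finite memory, which is
updated from the abstraction of each transition. In a location of $\Min$, it uses
its memory, the location and the $1/N$-region of the clocks to prescribe the
abstraction of the next transition. It is \emph{positional} if it has no memory.
Its \emph{cost} from $s$ is the supremum of the weights of all plays from $s$ that
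obey its prescriptions.
\end{defi}

Such a controller only says: wait until the clocks are in this $1/N$-region, then
take this edge. Its cost accounts for the worst choice of the exact instant, so it
is at least $\Val(s)$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\G$ be a lower-bounded WTG.
\begin{enumerate}
\item For every $\varepsilon>0$, there is $k$ such that
$\Val\leq V^k\leq\Val+\varepsilon$ on all configurations.
\item On each region state, $\Val$ is either identically $+\infty$, or finite and
uniformly continuous.
\item Given $N$, one can compute a positional digital controller of granularity
$1/N$, together with a function $b_N$ that bounds its cost from above. This takes
time polynomial in the size of $\G$ and in the number of $1/N$-regions of
$[0,M]^\X$. For every $\varepsilon>0$ and all large enough $N$, we have
$b_N\leq\Val+\varepsilon$ on all configurations.
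\end{enumerate}
\end{thm}

\begin{cor}\label{cor:synthesis}
There is a procedure that takes a lower-bounded WTG, a rational configuration $s$
and a rational number $c$, and terminates if and only if $\Val(s)<c$. It then
returns a positional digital controller of cost less than $c$ from $s$. In
particular, a finite value $\Val(s)$ is the limit of a computable non-increasing
sequence of rational numbers.
\end{cor}
\begin{proof}
Compute $b_N(s)$ for $N=1,2,\dots$, and stop when $b_N(s)<c$. For the last claim,
take the successive minima of these numbers, starting from the first finite one.
\end{proof}

The next example shows that uniform continuity cannot be strengthened to
Lipschitz-continuity in Theorem~\ref{thm:main}.

\begin{exa}\label{ex:sqrt}
Consider the following game with clocks $x,y,z,u$. Location $\ell_3$ belongs to
$\Max$, and the others to $\Min$. Locations $\ell_0$ and $\ell_6$ have rate $1$.
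All other weights are $0$, including the final weight of the target $\tgt$. Every
guard also bounds all clocks by $2$.
\begin{gather*}
\ell_0\xrightarrow{y=1,\ y:=0}\ell_1\xrightarrow{z=1,\ z:=0}\ell_2
\xrightarrow{x\leq1,\ u:=0}\ell_3\xrightarrow{u=0,\ z:=0}\ell_4
\xrightarrow{x=1,\ x:=0}\ell_0\\
\ell_3\xrightarrow{u=0}\ell_5\xrightarrow{z=1}\ell_6\xrightarrow{u=1}\tgt
\qquad\qquad
\ell_2\xrightarrow{x=1\wedge z=0}\tgt
\end{gather*}
Start in $\ell_0$ with $x=u=0$, $y=1-\delta$ and $z=a$, where $a>0$ and
$0<\delta<1-a$. A round costs $\delta$ in $\ell_0$. In $\ell_2$, player $\Min$
waits for some $b\in[0,a]$. Then $\Max$ either starts a new round, with $a$
replaced by $a-b$, or ends the play with an extra weight $b$. Player $\Min$ can
leave from $\ell_2$ only when $a=0$.

Take a strategy of finite cost $v$, and let $\Max$ always start a new round. There
are at most $v/\delta$ rounds. Each of them has $b\leq v$, since $\Max$ could have
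ended the play there. Hence $a\leq v^2/\delta$. Conversely, cutting $a$ into
$m=\lceil\sqrt{a/\delta}\,\rceil$ equal parts costs at most $(m+1)\delta+a/m$.
Therefore
\[
\sqrt{a\delta}\ \leq\ \Val\ \leq\ 2\sqrt{a\delta}+2\delta .
\]
For $a=1/2$ and $\delta\in(0,1/2)$, all these initial configurations are in the
same region state. The value is not Lipschitz-continuous on it.
\end{exa}

Almost-divergent games treat positive and negative cycles symmetrically. This
symmetry disappears with the gap condition: Theorem~\ref{thm:main} fails for
non-positive weights, even when all values are finite.

\begin{exa}\label{ex:negative}
Consider the following game with two clocks, both bounded by $1$. Locations
$\ell_0$ and $\ell_2$ belong to $\Max$, and $\ell_1$ belongs to $\Min$. Location
$\ell_2$ has rate $-1$, and the edge from $\ell_2$ to $\tgt$ has weight $-1$. All
other weights are $0$.
\[
\ell_0\xrightarrow{0<x<1,\ y:=0}\ell_1\xrightarrow{x=1,\ x:=0}\ell_2
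\xrightarrow{y=1,\ y:=0}\ell_1
\qquad
\ell_1\xrightarrow{x\leq1}\tgt
\qquad
\ell_2\xrightarrow{y=1}\tgt
\]
From $s=(\ell_0,\mathbf 0)$, player $\Max$ picks a delay $\delta\in(0,1)$. Each
turn of the cycle then has weight $-\delta$. By leaving after
$\lceil1/\delta\rceil$ turns, unless $\Max$ has left before, $\Min$ guarantees
$-1$. By leaving at the first occasion, $\Max$ guarantees $-1-\delta$. Hence
$\Val(s)=-1$, and the other reachable configurations have finite values too. With
a horizon of $k\geq2$ steps, however, $\Max$ guarantees $-k\delta$ by never
leaving, for every $\delta>0$. So $V^k(s)=0$ for all $k\geq2$.
\end{exa}

In this example, $\Max$ would like to play $\delta=0$, on the border of a region.
This is the only source of discrepancy. In Section~\ref{sec:arbitrary} we define
the \emph{closure} $\overline\G$ of a game, where such moves are allowed, and we
prove the following.

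\begin{thm}\label{thm:general}
Let $\G$ be a WTG with arbitrary weights. For every configuration $s$, the
following three quantities are equal: the limit $V^\omega(s)$, the infimum of the
costs of digital controllers from $s$, and the value of $s$ in $\overline\G$.

They are also equal to $\Val(s)$ if the guards of $\Min$ use only strict
inequalities, the guards of $\Max$ use only non-strict inequalities, and $\fwt$ is
continuous on each target location.
\end{thm}

\section{Comparing configurations inside a region}\label{sec:compare}

\subsection{Stretching time}

\begin{defi}
Let $K\geq1$, and let $\nu$ and $\nu'$ be in the same region $r$. We write
$\nu'\preceq_K\nu$ if $\varphi(\nu')\leq K\varphi(\nu)$ for every affine function
$\varphi$ that is non-negative on $r$.
\end{defi}

On $r$, such a function $\varphi$ is a combination of the barycentric coordinates.
The coefficients are its values at the corners, which are non-negative. To prove
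$\nu'\preceq_K\nu$, it is therefore enough to check the barycentric coordinates,
or to check the elementary forms that are non-negative on $r$. We will use three
further properties.
\begin{itemize}
\item[(P1)] Any two points of $r$ are related by $\preceq_K$ for some $K$, because
their barycentric coordinates are positive. If $\nu$ is the barycentre of $r$,
then $K=n+1$ works for all $\nu'$.
\item[(P2)] If $\nu'\preceq_K\nu$, then $\|\nu'-\nu\|_\infty\leq K-1$. Indeed, the
fractional part $\varphi$ of a clock is affine on $r$, and both $\varphi$ and
$1-\varphi$ take their values in $[0,1]$.
\item[(P3)] An affine map that sends $r$ into some region preserves $\preceq_K$.
\end{itemize}

We apply these notions to delays as well, using a fresh clock $t$. Let
$\mv{\nu,d}$ be the valuation over $\X\cup\{t\}$ that maps each $x\in\X$ to
$\nu(x)+d$, and $t$ to $d$. The three maps that send $\mv{\nu,d}$ to $\nu$, to
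$\nu+d$ and to $(\nu+d)[Y:=0]$ are linear. Composing an elementary form with one of
them gives an elementary form. So each of them sends a region into a region, and
its corners to corners.

A \emph{move} from a region state $(\ell,r)$ is a pair $(e,R)$, where $e$ is an
edge leaving $\ell$ and $R$ is a region over $\X\cup\{t\}$. We require that the
points of $R$ be of the form $\mv{\nu,d}$, with $\nu\in r$ and with $\nu+d$
satisfying the guard of $e$. There are finitely many moves, and every transition
belongs to exactly one. All transitions of a move lead to the same region state.

\begin{lem}\label{lem:stretch}
If $\nu'\preceq_K\nu$, there is an increasing bijection $h\colon\Rpos\to\Rpos$
such that, for every $d\geq0$, the valuations $\mv{\nu',h(d)}$ and $\mv{\nu,d}$ are
in the same region and satisfy $\mv{\nu',h(d)}\preceq_K\mv{\nu,d}$.
\end{lem}
\begin{proof}
Let $T=\{c-\nu(x)\mid x\in\X\cup\{0\},\ c\in\Z\}$, and set
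$h(c-\nu(x))=c-\nu'(x)$. The difference of two points of $T$ is the value at $\nu$
of an elementary form. The difference of their images is the value of the same
form at $\nu'$. Hence $h$ is well defined on $T$, and
\begin{equation}\label{eq:slope}
0<h(\tau)-h(\tau')\leq K(\tau-\tau')\qquad\text{whenever }\tau>\tau'.
\end{equation}
Extend $h$ to $\R$ by linear interpolation between consecutive points of $T$. Then
\eqref{eq:slope} holds on $\R$. Moreover $h(0)=0$, and $h(\tau+c)=h(\tau)+c$ for
$c\in\Z$. Thus $h$ restricts to an increasing bijection of $\Rpos$.

Fix $d\geq0$. Let $\tau_x=-\nu(x)$ for $x\in\X$, and let $\tau_t=0$ and
$\tau_0=d$. For all $x\in\X\cup\{t,0\}$, we have
\[
\mv{\nu,d}(x)=d-\tau_x\qquad\text{and}\qquad\mv{\nu',h(d)}(x)=h(d)-h(\tau_x).
\]
So the elementary form $\mu\mapsto\mu(x)-\mu(y)+c$ has value $(\tau_y+c)-\tau_x$
at $\mv{\nu,d}$, and value $h(\tau_y+c)-h(\tau_x)$ at $\mv{\nu',h(d)}$. By
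\eqref{eq:slope}, these two numbers have the same sign. When they are
non-negative, the second is at most $K$ times the first.
\end{proof}

With (P1), we recover a classical fact: a move from $(\ell,r)$ can be played from
every valuation of $r$.

\subsection{Reduction to non-negative weights}

The \emph{corner graph} of $\G$ has a vertex $(\ell,r,v)$ for each region state
$(\ell,r)$ and each corner $v$ of $r$. Consider a move $(e,R)$ from $(\ell,r)$ to
$(\ell',r')$, where $e$ resets $Y$. Each corner $\mv{v,d}$ of $R$ gives an arc
from $(\ell,r,v)$ to $(\ell',r',(v+d)[Y:=0])$, of weight $d\cdot\wt(\ell)+\wt(e)$.

For a function $P\colon S\to\R$, the \emph{reduced weight} of a transition of
weight $w$ from $s$ to $s'$ is $w+P(s')-P(s)$.

\begin{lem}\label{lem:potential}
The following are equivalent:
\begin{enumerate}
\item $\G$ is lower-bounded;
\item the corner graph has no negative cycle;
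\item there is a function $P\colon S\to\R$, affine on each region state, for which
all reduced weights are non-negative.
\end{enumerate}
\end{lem}
\begin{proof}
$(1)\Rightarrow(2)$. Take a path of the corner graph, given by corners
$q_1,\dots,q_m$ of moves $(e_1,R_1),\dots,(e_m,R_m)$. A move can be played from
every valuation of its source region. So some path of $\G$ follows the same moves,
through points $p_i\in R_i$. For $\theta\in(0,1]$, the point
$\theta p_i+(1-\theta)q_i$ is in the relative interior $R_i$. By linearity, these
points form a path of $\G$. Its weight tends to that of the corner path as
$\theta$ tends to $0$. Repeating a negative cycle of the corner graph would thus
give paths of $\G$ of arbitrarily low weight.

$(2)\Rightarrow(3)$. Give each vertex the least weight of a possibly empty path
starting from it. Let $P$ be the affine interpolation of these numbers on each
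region state. Every arc has a non-negative reduced weight. On a move $(e,R)$, the
reduced weight is an affine function of the point of $R$. It is non-negative at
the corners, hence on $R$.

$(3)\Rightarrow(1)$. A path from $s$ to $s'$ has weight at least $P(s)-P(s')$, and
$P$ is bounded.
\end{proof}

\begin{rem}\label{rem:member}
The corner graph has exponential size, and a simple negative cycle can be guessed
on the fly. Hence one can decide in polynomial space whether a WTG, restricted to
its reachable region states, is lower-bounded.
\end{rem}

\subsection{The multiplicative estimate}

Let $\G$ be lower-bounded, and fix $P$ as in Lemma~\ref{lem:potential}. Let
$\Lambda'\geq0$ be a Lipschitz constant of $\fwt-P$ on the target region states.
Choose $C$ such that $\fwt-P+C\geq\Lambda'$ on all targets, and set
\[
U^k=V^k-P+C .
\]
The sequence $(U^k)_k$ obeys the recurrence of value iteration, with reduced
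weights in place of weights. In particular, $U^k$ takes its values in
$[0,+\infty]$.

\begin{prop}\label{prop:harnack}
For every $k$, every region state $(\ell,r)$ and all $\nu,\nu'\in r$,
\[
\nu'\preceq_K\nu\quad\Longrightarrow\quad U^k(\ell,\nu')\leq K\,U^k(\ell,\nu).
\]
\end{prop}
\begin{proof}
If $\ell$ is a target, then (P2) and the choice of $C$ give
\[
U^k(\ell,\nu')\leq U^k(\ell,\nu)+(K-1)\Lambda'\leq K\,U^k(\ell,\nu).
\]
For the other locations, we use induction on $k$. Both sides are $+\infty$ when
$k=0$.

Assume the claim for $k$, and let $h$ be given by Lemma~\ref{lem:stretch}. The map
$(d,e)\mapsto(h(d),e)$ is a bijection from the transitions leaving $(\ell,\nu)$ to
those leaving $(\ell,\nu')$. Consider two corresponding transitions. Let $c$ and
$c'$ be their reduced weights, and let $s$ and $s'$ be their destinations. They
belong to the same move $(e,R)$, and $\mv{\nu',h(d)}\preceq_K\mv{\nu,d}$.

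The reduced weight is affine and non-negative on $R$, so $c'\leq Kc$. By (P3), the
valuations of $s'$ and $s$ are related by $\preceq_K$, so $U^k(s')\leq K\,U^k(s)$.
Therefore
\[
c'+U^k(s')\ \leq\ K\bigl(c+U^k(s)\bigr).
\]
Since the correspondence is a bijection, this inequality passes to infima and to
suprema. This gives the claim for $k+1$, whoever owns $\ell$.
\end{proof}

\section{Convergence of value iteration}\label{sec:convergence}

Proposition~\ref{prop:harnack} does not make the functions $U^k$ equicontinuous in
an obvious way. Two valuations near the border of a region can be very close while
the ratios of their barycentric coordinates are large. The key observation is that
we only need to compare valuations in one direction. Among points that approach
the border, the later ones are almost dominated by the earlier ones.

\begin{lem}\label{lem:dini}
Let $r$ be a region, and let $f_0\geq f_1\geq\cdots$ be functions from $r$ to
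$\Rpos$. Assume that $f_k(\nu')\leq Kf_k(\nu)$ for all $k$, whenever
$\nu'\preceq_K\nu$. Then $(f_k)_k$ converges uniformly on $r$, and its limit $f$
extends continuously to $\overline r$.
\end{lem}
\begin{proof}
By (P1), $f_0$ is bounded, so all functions involved are. Let $(\nu_j)_j$ be a
sequence of $r$ that converges to a point $p\in\overline r$, and let $(k_j)_j$
tend to infinity. Fix $K>1$.

For all large enough $J$, every barycentric coordinate $\lambda$ satisfies
$\lambda(p)<K\lambda(\nu_J)$. If $\lambda(p)=0$, this is because
$\lambda(\nu_J)>0$. Otherwise, it is because $\lambda(\nu_J)$ tends to
$\lambda(p)$. Fix such an index $J$. For all large enough $j$, we then have
$\lambda(\nu_j)\leq K\lambda(\nu_J)$ for every $\lambda$, that is,
$\nu_j\preceq_K\nu_J$. Hence
\[
\limsup_j f_{k_j}(\nu_j)\ \leq\ K\lim_j f_{k_j}(\nu_J)\ =\ Kf(\nu_J).
\]
Letting $J$ tend to infinity, and then $K$ tend to $1$, we obtain
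\[
\limsup_j f_{k_j}(\nu_j)\ \leq\ \liminf_j f(\nu_j).
\]
Since $f\leq f_{k_j}$, the sequences $f(\nu_j)$ and $f_{k_j}(\nu_j)$ both converge,
and they have the same limit.

Suppose that the convergence is not uniform. Then there are $\varepsilon>0$,
indices $k_j$ tending to infinity and points $\nu_j$ with
$f_{k_j}(\nu_j)>f(\nu_j)+\varepsilon$. As $\overline r$ is compact, we may assume
that $(\nu_j)_j$ converges. This contradicts what we have just shown.

Finally, $f$ has a limit along every sequence of $r$ that converges in
$\overline r$. By interleaving two sequences, we see that this limit depends only
on the limit point. So $f$ extends continuously to $\overline r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, items 1 and 2]
By (P1) and Proposition~\ref{prop:harnack}, on a given region state, $U^k$ is
either finite everywhere or $+\infty$ everywhere. If it is $+\infty$ for all $k$,
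then $V^k=V^\omega=+\infty$ there. Otherwise, Lemma~\ref{lem:dini} applies to the
sequence $(U^k)_k$ from some index on. The function $P$ is affine on the region
state. So $V^k$ converges uniformly to $V^\omega$ on it, and $V^\omega$ is finite
and uniformly continuous there.

There are finitely many region states. Hence, for every $\varepsilon>0$, there is
$k$ such that $V^k\leq V^\omega+\varepsilon$ on all of $S$. It follows that
\[
V^\omega\ \leq\ \F(V^k)\ \leq\ \F(V^\omega+\varepsilon)\ \leq\
\F(V^\omega)+\varepsilon .
\]
As $\varepsilon$ is arbitrary, $V^\omega\leq\F(V^\omega)$. By Lemma~\ref{lem:sub},
$V^\omega=\Val$, which proves both items.
\end{proof}

\begin{rem}
Adding $\delta>0$ to the weight of every edge increases $V^k$ by at most
$k\delta$, and does not decrease the value. If weights are non-negative and
$\delta$ is rational, the resulting game is divergent after rescaling. The value of
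every game with non-negative weights is therefore a uniform limit of values of
divergent games, which are computable exactly~\cite{BCFL04,BMR23}.
\end{rem}

\section{Strategy synthesis}\label{sec:synthesis}

We now turn bounded horizons into finite controllers. Until further notice, $\G$
has arbitrary weights. We write $[s]$ for the pair formed by the location of $s$
and its $1/N$-region.

We define a finite game $\G_N$. Its states are the pairs $[s]$, with the same
owners and targets as in $\G$. Its transitions are the abstractions of the
transitions of $\G$. Each of them gets the supremum of the weights of the
transitions that it abstracts. Likewise, the final weight of a target state is the
supremum of $\fwt$ on it. These numbers are rational, and can be computed by linear
programming.

Every transition of $\G_N$ leaving $[s]$ is the abstraction of a transition leaving
$s$ itself. This is the fact noted after Lemma~\ref{lem:stretch}, once time is
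scaled by $N$. Every path of $\G_N$ from $[s]$ is thus the abstraction of a path of
$\G$ from $s$.

A finite-memory strategy of $\Min$ in $\G_N$ is a digital controller for $\G$. Its
cost in $\G$ is at most its cost in $\G_N$, because weights have been rounded up.
Let $V_N^k$ denote the iterates of value iteration in $\G_N$, and let
$W=\max_\ell|\wt(\ell)|$.

\begin{lem}\label{lem:digital}
For all $k$, $N$ and $s$, we have $V_N^k([s])\leq V^k(s)+(2kW+\Lambda)/N$.
\end{lem}
\begin{proof}
We use induction on $k$. On targets, the claim follows from
Hypothesis~\ref{hyp:final}, since a $1/N$-region has diameter at most $1/N$. On
other configurations, it is trivial for $k=0$.

The delay of a transition is $(\nu+d)(x)-\nu(x)$, for any clock $x$. So two
transitions with the same abstraction have delays that differ by at most $2/N$.
Consider a transition of weight $w$ from $s$ to $s'$, and let $w_N$ be the weight
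of its abstraction. Then $w_N\leq w+2W/N$, and the induction hypothesis gives
\[
w_N+V_N^k([s'])\ \leq\ w+V^k(s')+(2(k+1)W+\Lambda)/N .
\]
Abstraction maps the transitions leaving $s$ onto those leaving $[s]$. The
inequality therefore passes to infima and to suprema.
\end{proof}

We use one known result on finite games~\cite[Section~11.1]{BMR23}, which builds
on~\cite{BGHM17}. \emph{In a finite weighted game without negative cycles, $\Min$
has a positional strategy that is optimal from all states. This strategy and the
values can be computed in polynomial time.} It applies to rational weights by
scaling, and to parallel transitions by keeping the best one for their owner.

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 3]
Let $\G$ be lower-bounded. A cycle of $\G_N$ can be followed arbitrarily many times
by a path of $\G$, whose weights are no larger. So $\G_N$ has no negative cycle. We
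compute an optimal positional strategy of $\G_N$, and we let $b_N(s)$ be the value
of $[s]$ in $\G_N$. This strategy is a positional digital controller, and its cost
from $s$ is at most $b_N(s)$.

Given $\varepsilon>0$, item~1 provides $k$ such that $V^k\leq\Val+\varepsilon/2$.
By Lemma~\ref{lem:digital}, for all $N\geq2(2kW+\Lambda)/\varepsilon$ and all $s$,
\[
b_N(s)\ \leq\ V_N^k([s])\ \leq\ V^k(s)+\varepsilon/2\ \leq\
\Val(s)+\varepsilon .\qedhere
\]
\end{proof}

\section{Games with arbitrary weights}\label{sec:arbitrary}

This section proves Theorem~\ref{thm:general}. We start with its first equality.

\begin{prop}\label{prop:digital}
In every WTG, $V^\omega(s)$ is the infimum of the costs of digital controllers from
$s$.
\end{prop}
\begin{proof}
In the finite game $\G_N$, a strategy that counts steps up to $k$ guarantees
$V_N^k([s])$. It is a digital controller. By Lemma~\ref{lem:digital}, letting $N$
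and then $k$ tend to infinity, the infimum is at most $V^\omega(s)$.

Conversely, take a digital controller whose cost from $s$ is not $+\infty$.
Consider the finite graph of the pairs, made of a memory state and a state of
$\G_N$, that are reachable from $[s]$ under this controller. Each of its paths from
the initial pair comes from a path of $\G$ that obeys the controller. A cycle would
give an infinite play, so the graph is acyclic. All plays therefore end within some
number $k$ of steps, and the cost is at least $V^k(s)\geq V^\omega(s)$.
\end{proof}

The other equalities rely on a standard property of compact sets.

\begin{lem}\label{lem:compact}
Let $g_0\geq g_1\geq\cdots$ be upper semicontinuous functions from a non-empty
compact metric space to $\R\cup\{+\infty\}$. Then
$\inf_k\sup g_k=\sup\inf_kg_k$.
\end{lem}
\begin{proof}
For $a<\inf_k\sup g_k$, the sets $\{g_k\geq a\}$ are non-empty, closed and nested.
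They have a common point, so $\sup\inf_kg_k\geq a$. The other inequality is clear.
\end{proof}

\subsection{The closure of a game}

The configurations of the \emph{closure} $\overline\G$ are the triples
$(\ell,r,p)$, where $(\ell,r)$ is a region state and $p\in\overline r$. Consider a
move $(e,R)$ from $(\ell,r)$ to $(\ell',r')$, where $e$ resets $Y$. Each point
$\mv{p,d}$ of $\overline R$ gives a transition from $(\ell,r,p)$ to
$(\ell',r',(p+d)[Y:=0])$, of weight $d\cdot\wt(\ell)+\wt(e)$. Final weights are
extended by continuity from $r$ to $\overline r$. We identify a configuration
$(\ell,\nu)$ of $\G$ with $(\ell,r,\nu)$, where $r$ is the region of $\nu$.

\begin{prop}\label{prop:closure}
For every configuration $s$ of $\G$, the value of $s$ in $\overline\G$ is
$V^\omega(s)$.
\end{prop}
\begin{proof}
Let $\overline V{}^k$ be the iterates of value iteration in $\overline\G$. We show
by induction that $\overline V{}^k(\ell,r,\cdot)$ is identically $+\infty$ or
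continuous on $\overline r$, and that it agrees with $V^k(\ell,\cdot)$ on $r$. This
is clear for $k=0$ and for targets.

Fix a move $(e,R)$ from $(\ell,r)$. The projection $\mv{p,d}\mapsto p$ maps $R$
onto $r$. So it maps the corners of $R$ onto the corners of $r$. For a corner $v$
of $r$, let $\Delta_v$ be the face of $\overline R$ spanned by the corners that are
mapped to $v$. Let $\lambda_v$ be the barycentric coordinate associated with $v$.
The points of $\overline R$ that project to $p$ are exactly the sums
\[
\sum_v\lambda_v(p)\,q_v,\qquad\text{with }q_v\in\Delta_v\text{ for all }v .
\]
In particular, the move can be played from every $p\in\overline r$.

Consider the weight of such a transition, plus the value of $\overline V{}^k$ at its
destination. By induction, this is identically $+\infty$, or a continuous function
of $p$ and $(q_v)_v$. The tuple $(q_v)_v$ ranges over a compact set that does not
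depend on $p$. So the minimum and the maximum over this tuple are continuous in $p$,
or identically $+\infty$.

If $p\in r$, the points of $R$ that project to $p$ are obtained by taking each $q_v$
in the relative interior of $\Delta_v$. Such tuples are dense, so the infimum and
the supremum are the same in $\G$ as in $\overline\G$. There are finitely many
moves, which completes the induction.

In $\overline\G$, the transitions leaving a configuration form a finite disjoint
union of compact sets. By Lemma~\ref{lem:compact}, the limit $\overline V{}^\omega$
satisfies the hypothesis of Lemma~\ref{lem:sub} at the configurations of $\Max$, and
therefore everywhere. It is thus the value of $\overline\G$, and it agrees with
$V^\omega$ on the configurations of $\G$.
\end{proof}

Together with Theorem~\ref{thm:main}, this shows that closing a lower-bounded game
does not change its value. Example~\ref{ex:negative} shows that it can for other
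games.

\subsection{A restriction that depends on the players}

It remains to prove the last claim of Theorem~\ref{thm:general}. Assume that the
guards of $\Min$ are strict, those of $\Max$ are non-strict, and $\fwt$ is
continuous on each target location. We first show by induction that each function
$V^k(\ell,\cdot)$ is upper semicontinuous on the valuations allowed by $S$. This
holds for $k=0$ and for targets.

Let $\ell$ belong to $\Min$, and fix a delay $d$ and an edge $e$. The set of
valuations from which $(d,e)$ can be played is open. On this set, consider the
weight of the transition plus the value of $V^k$ at its destination, and extend this
function by $+\infty$ outside. The result is upper semicontinuous. So is
$V^{k+1}(\ell,\cdot)$, which is an infimum of such functions.

Let $\ell$ belong to $\Max$, let $\nu_j$ tend to $\nu$, and let
$a<\limsup_jV^{k+1}(\ell,\nu_j)$. For infinitely many $j$, some transition
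$(d_j,e_j)$ from $(\ell,\nu_j)$, of weight $w_j$ and destination $s_j$, satisfies
$w_j+V^k(s_j)>a$. Delays are bounded by $M$. We may thus assume that all $e_j$ are
the same edge $e$, and that $d_j$ tends to some $d$. The guard of $e$ is closed, so
$(d,e)$ can be played from $(\ell,\nu)$. Upper semicontinuity of $V^k$ gives
$V^{k+1}(\ell,\nu)\geq a$. This completes the induction.

From a configuration of $\Max$, the delays allowed by each edge form a compact set.
Lemma~\ref{lem:compact} then gives $V^\omega\leq\F(V^\omega)$, and
Lemma~\ref{lem:sub} gives $V^\omega=\Val$. This ends the proof of
Theorem~\ref{thm:general}. For this class too, enumerating $k$ and $N$ until
$V_N^k([s])<c$ is a complete synthesis procedure for strict budgets.

\section{Unbounded clocks and concurrent games}\label{sec:extensions}

\subsection{Unbounded clocks}

The bound on clocks in Hypothesis~\ref{hyp:bounded} is harmless when weights are
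non-negative and final weights are zero. Let $M$ be the greatest constant in the
guards of such a game, whose clocks may be unbounded. Consider two valuations that
agree on each clock, except for clocks that exceed $M$ in both. They allow the same
sequences of delays and edges, with the same weights. A delay longer than $M+1$ can
therefore be replaced by $M+1$ without affecting the rest of the play, and this does
not increase the weight.

So $\Min$ loses nothing if delays are limited to $M+1$. Neither does $\Max$, except
in a location of positive rate with an edge whose guard has no upper bound. There,
$\Max$ can make the weight arbitrarily large, so we redirect this edge to a
non-target sink. One extra clock, reset on all edges, enforces the limit on delays.
Finally, when an edge is taken, we record in the location which clocks exceed $M$,
and we keep resetting them until the original game resets them. The resulting game
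satisfies Hypothesis~\ref{hyp:bounded}. It has the same values as the original one,
at every horizon and in the limit, and Theorem~\ref{thm:main} applies to it.

\subsection{Concurrent games}

In~\cite{ABM04,BCFL04,BJM15}, the environment can interrupt the controller while it
waits. Extending the results of~\cite{BMR23} to such games is one of the
perspectives listed there. Our proof does not use determinacy, and it carries over.

In a \emph{concurrent} WTG, it is the edges that are split between the players. At
each step, $\Min$ makes a \emph{proposal}. This can be a transition $(d,e)$ along
one of its edges. The possible \emph{outcomes} are then this transition and all
transitions of $\Max$ with a delay at most $d$. If $\Max$ has a transition, $\Min$
may also pass, and the outcomes are then all transitions of $\Max$. In both cases,
$\Max$ chooses the outcome. The value is still the infimum of the costs of the
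strategies of $\Min$. On non-target configurations, the operator becomes
\[
\F(U)(s)=\inf_{\text{proposals}}\ \sup_{\text{outcomes}}\ [\,w+U(s')\,].
\]
A digital controller prescribes the abstraction of a proposal.

\begin{thm}
Theorem~\ref{thm:main} and Corollary~\ref{cor:synthesis} hold for lower-bounded
concurrent WTGs.
\end{thm}
\begin{proof}
The form of $\F$ matters in three places. In Lemma~\ref{lem:sub}, if
$u+\F(U)(s')>a$, then every proposal has an outcome that maintains the invariant.
This is all that the proof needs.

In Proposition~\ref{prop:harnack}, the bijection $h$ is increasing, so it preserves
the comparison of delays. It induces a bijection between the proposals at
$(\ell,\nu)$ and those at $(\ell,\nu')$, and a bijection between the outcomes of
corresponding proposals. The inequality established for each pair of transitions
thus passes to the supremum, and then to the infimum.

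In Lemma~\ref{lem:digital}, the abstractions of the outcomes of a proposal depend
only on the abstraction of this proposal. For a proposal $(d,e)$ from $(\ell,\nu)$,
they are its own abstraction, and the abstract transitions of $\Max$ taken in the
$1/N$-region of $\nu+d$ or in an earlier one. For a pass, they are all abstract
transitions of $\Max$. This defines the proposals and outcomes of $\G_N$.
Abstraction is onto for proposals, and for the outcomes of each proposal, so the
induction is unchanged.

Finally, $\G_N$ becomes a turn-based finite game if we insert a state of $\Max$ after
each proposal. This creates no negative cycle.
\end{proof}

\section{Conclusion}

We have shown that, when cumulative weights are bounded from below, the value of a
weighted timed game can always be approached by finite means. Value iteration
converges uniformly, and positional controllers of finite precision are almost
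optimal. No assumption is needed on the number of clocks, on the duration of plays,
or on a gap in the weights of cycles. With arbitrary weights, the same methods
approach the value of the closure of the game, which is the best cost that digital
controllers can guarantee.

These results concern upper bounds only. Turning them into an algorithm with a
prescribed error on a given class of games requires a bound on the speed of
convergence, or matching lower bounds on the value. Example~\ref{ex:sqrt} shows that
such bounds cannot come from Lipschitz constants in general. It would be useful to
find conditions on the two players under which the continuity in
Theorem~\ref{thm:main} can be made quantitative. Another direction is to understand
games with non-positive cycles and no gap, where Example~\ref{ex:negative} separates
exact strategies from digital ones.

\begin{thebibliography}{GOVW25}

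\bibitem[ABM04]{ABM04}
R.~Alur, M.~Bernadsky and P.~Madhusudan.
Optimal reachability for weighted timed games. In \emph{ICALP}, 2004.

\bibitem[AD94]{AD94}
R.~Alur and D.~L. Dill.
A theory of timed automata. \emph{Theoretical Computer Science}, 126(2), 1994.

\bibitem[BBL08]{BBL08}
P.~Bouyer, E.~Brinksma and K.~G. Larsen.
Optimal infinite scheduling for multi-priced timed automata.
\emph{Formal Methods in System Design}, 32(1), 2008.

\bibitem[BCFL04]{BCFL04}
P.~Bouyer, F.~Cassez, E.~Fleury and K.~G. Larsen.
Optimal strategies in priced timed game automata. In \emph{FSTTCS}, 2004.

\bibitem[BGHM17]{BGHM17}
T.~Brihaye, G.~Geeraerts, A.~Haddad and B.~Monmege.
Pseudopolynomial iterative algorithm to solve total-payoff games and min-cost
reachability games. \emph{Acta Informatica}, 54(1), 2017.

\bibitem[BJM15]{BJM15}
P.~Bouyer, S.~Jaziri and N.~Markey.
On the value problem in weighted timed games. In \emph{CONCUR}, 2015.

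\bibitem[BL12]{BL12}
M.~Boja\'nczyk and S.~Lasota.
A machine-independent characterization of timed languages. In \emph{ICALP}, 2012.

\bibitem[BLMR06]{BLMR06}
P.~Bouyer, K.~G. Larsen, N.~Markey and J.~I. Rasmussen.
Almost optimal strategies in one clock priced timed games. In \emph{FSTTCS}, 2006.

\bibitem[BMR23]{BMR23}
D.~Busatto-Gaston, B.~Monmege and P.-A. Reynier.
Optimal controller synthesis for timed systems.
\emph{Logical Methods in Computer Science}, 19(1), 2023. arXiv:2104.12577.

\bibitem[BNS03]{BNS03}
A.~D. Burbanks, R.~D. Nussbaum and C.~T. Sparrow.
Extension of order-preserving maps on a cone.
\emph{Proceedings of the Royal Society of Edinburgh A}, 133(1), 2003.

\bibitem[GO24]{GO24}
Q.~Guilmant and J.~Ouaknine.
Inapproximability in weighted timed games. In \emph{CONCUR}, 2024.

\bibitem[GOVW25]{GOVW25}
Q.~Guilmant, J.~Ouaknine, I.~Vialard and A.~Wuttke.
(Un)decidability of two-clock weighted timed games. arXiv:2507.10550.

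\bibitem[Joh77]{Joh77}
D.~B. Johnson.
Efficient algorithms for shortest paths in sparse networks.
\emph{Journal of the ACM}, 24(1), 1977.

\bibitem[MPR22]{MPR22}
B.~Monmege, J.~Parreaux and P.-A. Reynier.
Decidability of one-clock weighted timed games with arbitrary weights.
In \emph{CONCUR}, 2022. arXiv:2207.01608.

\bibitem[Via26]{Via26}
I.~Vialard.
Deciding the value of two-clock almost non-Zeno weighted timed games.
In \emph{CSL}, 2026. arXiv:2508.00014.

\bibitem[VO26]{VO26}
I.~Vialard and J.~Ouaknine.
Approximating the value of time-bounded weighted timed games.
arXiv:2610.21487, 2026.

\end{thebibliography}

\end{document}
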